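\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\FF}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
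\DeclareMathOperator{\id}{id}

\title{Stable colimits of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what survives of the colimit $N_q(G)$ of subgroups of class less than $q$, and of the homotopy groups of the space $B(q,G)$, when the finite group $G$ is enlarged. All higher homotopy groups die in a single finite overgroup, and the surviving part of $N_q(G)$ is detected by power maps. It follows that $B(q,\UU)$ is a $K(\pi,1)$ space for Hall's universal group $\UU$, and that for the stable symmetric and classical groups $N_q$ is a central extension of a group of periodic sequences. We apply this to compute all homotopy groups of $B(2,\GL(k))$, where $k$ is a finite field or its algebraic closure.
\end{abstract}

\maketitle

\section{Introduction}

Adem, Cohen and Torres-Giese \cite{ACT} filtered the classifying space of a discrete group $G$ by subspaces $B(2,G)\subset B(3,G)\subset\cdots\subset BG$. An $m$--simplex of $B(q,G)$ is an $m$--tuple of elements which generate a nilpotent subgroup of class less than $q$. These spaces classify bundles whose transition functions obey the same condition \cite{AG}. The fundamental group of $B(q,G)$ is the colimit of the subgroups of class less than $q$,
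$$
N_q(G)=\big\langle (g),\ g\in G\ \big|\ (g)(h)=(gh)\text{ if }\langle g,h\rangle\text{ has class less than }q\big\rangle .
$$
The two basic problems are to identify this group and to find the higher homotopy groups. It was asked in \cite{ACT} whether the latter vanish when $G$ is finite.

Okay showed that they need not vanish \cite{O14,O15}. In \cite{O15} he computed $N_2(S)$ for certain groups $S$ of class two, those generated by a symplectic sequence, and deduced that $B(2,G)$ is not a $K(\pi,1)$ space when $G$ is a large symmetric or general linear group. He later showed that for extraspecial groups the universal cover is a wedge of spheres \cite{O18}. Gritschacher and Villarreal \cite{GV} treated $q=3$ for some groups of class three. For the infinite unitary group, with its usual topology, the homotopy type of $B(2,-)$ was found by Gritschacher \cite{Gr}. As far as we know there has been no corresponding description, even of the fundamental group, for the symmetric groups or the general linear groups over finite fields. In this paper we study both problems stably, that is, after the group is allowed to grow.

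The answer is given by power maps. Let $T_2=\Zh$, and for $q\geq3$ let $T_q\subset\Zh$ be the set of idempotents. Write $C(T_q,G)$ for the group of locally constant maps $T_q\to G$, and $C_0(T_q,G)$ for the subgroup of maps with $f(0)=1$. Thus $C(\Zh,G)$ is the group of periodic sequences $\ZZ\to G$. When $G$ is locally finite there is a homomorphism
$$
\kappa:N_q(G)\to C_0(T_q,G),\qquad (g)\mapsto (t\mapsto g^t),
$$
whose image we denote by $P_q(G)$. It is a finite group if $G$ is finite. For $q=2$, evaluation at $t=\pm1$ gives the map $N_2(G)\to D_2(G)\subset G\times G$ of \cite{O15}.

\begin{mainthm}\label{A}
Every finite group $G$ is contained in a finite group $H$ such that for all $q\geq2$:
\begin{enumerate}
\item the map $\pi_jB(q,G)\to\pi_jB(q,H)$ is zero for all $j\geq2$;
\item the kernel of $N_q(G)\to N_q(H)$ is the kernel of $\kappa$.
\end{enumerate}
For Hall's universal locally finite group $\UU$ the space $B(q,\UU)$ is a $K(\pi,1)$ space with $\pi\cong C_0(T_q,\UU)$.
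\end{mainthm}

So the question of \cite{ACT} has a positive answer stably, for every $q$. For $q=2$, part (2) says that a word $(g_1)\cdots(g_n)$ becomes trivial in some finite overgroup exactly when $g_1^t\cdots g_n^t=1$ for all integers $t$. Okay's isomorphism $N_2(S)\cong D_2(S)$ is an instance of (2) in which no enlargement is needed.

Call a locally finite group $L$ \emph{wreath closed} if, for every finite subgroup $G$ and every $N$, there is a homomorphism $G\wr\Sigma_N\to L$ which is the inclusion on the first copy of $G$. Examples are $\Sigma_\infty=\bigcup\Sigma_n$, the group $\GL(k)=\bigcup\GL_n(k)$ for a subfield $k\subset\overline\FF_p$, and the stable symplectic, orthogonal and unitary groups over finite fields.

\begin{mainthm}\label{B}
If $L$ is wreath closed and $q\geq2$, then $\kappa:N_q(L)\to P_q(L)$ is a central extension with torsion kernel. In particular $N_q(L)$ is locally finite. The higher homotopy groups of $B(q,L)$ are torsion, and $N_q(L)$ acts trivially on them. Conjugation by $L$ acts trivially on these groups and on $\ker\kappa$.
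\end{mainthm}

This brings the higher homotopy groups within reach of algebraic $K$--theory. For a torsion abelian group $A$, let $\Pol_i(A)\subset C(\Zh,A)$ consist of the sequences $t\mapsto\sum_{b=0}^i\binom tb a_b$ with $a_b\in A$, and put
$$
\Delta_i(A)=C(\Zh,A)/\Pol_i(A).
$$
The sequences vanishing at $0,1,\dots,i$ form a complement to $\Pol_i(A)$, so $\Delta_i(A)$ is a countably infinite direct sum of copies of $A$.

\begin{mainthm}\label{C}
Let $k$ be a subfield of $\overline\FF_p$ and $X=B(2,\GL(k))$. Then $P_2(\GL(k))$ is the group of periodic sequences $f:\ZZ\to\GL(k)$ such that $f(0)=1$ and $\det f$ is a homomorphism.
\begin{enumerate}
\item If $k=\overline\FF_p$, then $\kappa$ is injective, and for $i\geq1$
$$
\pi_{2i}X\cong\Delta_{i+1}(k^\times),\qquad \pi_{2i+1}X=0 .
$$
\item Let $k$ be finite of order $r$, and let $Q$ be the orbit space of the Galois action on the simplicial set $B\bar k^\times$. Then $\ker\kappa\cong\bigoplus_\ell\bigoplus_{\mathbb N}\ZZ/\ell$, where $\ell$ runs over the primes dividing $r-1$. For $i\geq1$ we have $\pi_{2i+1}X\cong H_{2i+3}(Q;\ZZ)$, and there is an exact sequence
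$$
0\to H_{2i+2}(Q;\ZZ)\to\pi_{2i}X\to\Delta_{i+1}\big(\ZZ/(r^{i+1}-1)\big)\to0 .
$$
\end{enumerate}
\end{mainthm}

For example, the colimit of the abelian subgroups of $\GL(\FF_2)$ is the group of all periodic sequences in $\GL(\FF_2)$ with $f(0)=1$. We also show that every stable homotopy group of spheres of degree at least three occurs infinitely often in the homotopy of $B(2,\Sigma_\infty)$. All these results are stable. We do not determine the homotopy groups of $B(2,\GL_n(k))$ or $B(2,\Sigma_n)$ for a fixed $n$.

The main step is a theorem about arbitrary product preserving functors on finite groups (Theorem \ref{rigid}). Its proof combines a calculation with transvections, modelled on the proof that $K_2$ is central \cite[\S5]{Mi}, with Tannaka's reconstruction of a group from its representations and a conjugation argument of the kind used for mitotic groups \cite{BDH}. Vanishing theorems for functions which are additive on commuting pairs, related to Corollary \ref{uniform}, have recently appeared in the construction of magic squares modulo odd primes \cite{DDZ,Fr}. The spectrum used for Theorem \ref{C} is a discrete analogue of the one in \cite{Gr}.

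Section \ref{s:pre} collects the basic properties of product preserving functors and of $\kappa$. Theorem \ref{rigid} is proved in Section \ref{s:functors}, and Theorems \ref{A} and \ref{B} in Section \ref{s:stable}. Section \ref{s:app} contains the proof of Theorem \ref{C} and further applications.

\section{Preliminaries}\label{s:pre}

We write $[g,h]=ghg^{-1}h^{-1}$ and ${}^gh=ghg^{-1}$.

\begin{defn}
A functor $\Psi$ from finite groups to groups is \emph{product preserving} if $\Psi(1)=1$ and the projections induce isomorphisms $\Psi(G\times G')\cong\Psi(G)\times\Psi(G')$. An element $z\in\Psi(G)$ is \emph{null} if $\theta_G(z)=1$ for every natural family of homomorphisms $\theta_M:\Psi(M)\to M$, where $M$ runs over finite groups.
\end{defn}

We extend $\Psi$ to locally finite groups by direct limits, and write $\alpha(z)$ for $\Psi(\alpha)(z)$. The image of a null element is null. A group $L$ acts on $\Psi(L)$ through its inner automorphisms.

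A subgroup of $G\times G'$ has class less than $q$ if and only if both of its projections do. Hence $B(q,G\times G')=B(q,G)\times B(q,G')$, and the functors $N_q$ and $\pi_jB(q,-)$ are product preserving. They also commute with directed unions.

\begin{lem}\label{commute}
Let $\alpha:G\to L$ and $\beta:G'\to L$ have commuting images, and let $z\in\Psi(G)$, $z'\in\Psi(G')$. Then $\alpha(z)$ commutes with $\beta(z')$ and is fixed by $\beta(G')$. If $G=G'$, the pointwise product $\alpha\beta$ satisfies $(\alpha\beta)(z)=\alpha(z)\beta(z)$.
\end{lem}
\begin{proof}
Both maps factor through $G\times G'$. There the two inclusions send $z$ and $z'$ to $(z,1)$ and $(1,z')$, and the diagonal sends $z$ to $(z,z)$.
\end{proof}

\begin{pro}\label{null}
If $\Psi$ takes values in abelian groups, then every element is null. The null elements of $N_q(G)$ form the kernel of $\kappa$.
\end{pro}
\begin{proof}
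In the abelian case the image of $\theta_{A_n}$ is an abelian normal subgroup of $A_n$, hence trivial for $n\geq5$. Every finite group embeds in such an $A_n$, so $\theta$ is trivial.

Naturality with respect to cyclic groups shows that a natural map $N_q(G)\to G$ has the form $(g)\mapsto g^t$ with $t\in\Zh$. This formula respects the relations exactly when $(gh)^t=g^th^t$ in all finite groups of class less than $q$. For $q=2$ this is no restriction. For $q\geq3$ the Heisenberg groups over $\ZZ/n$ force $t^2=t$. Conversely, an idempotent $t$ acts on a finite nilpotent group as the projection onto a product of Sylow subgroups. So the natural maps are indexed by $T_q$.
\end{proof}

\begin{pro}\label{image}
Let $S$ be a nonabelian simple locally finite group with elements of every finite order. Then $P_q(S)=C_0(T_q,S)$.
\end{pro}
\begin{proof}
The constant maps normalize $P_q(S)$, so it suffices to show that $P=P_q(S)\cdot S$ is all of $C(T_q,S)$. Let $T$ be the image of $T_q$ in $\ZZ/n$, and consider $P\cap S^T$. For $t\neq t'$ in $T$, its projection to $S\times S$ contains the diagonal and the element $(g^t,g^{t'})$, where $g$ has order $n$. The diagonal is a maximal subgroup, so this projection is onto. Now fix $t$ and form iterated commutators, using for each $t'\ne t$ an element which is trivial at $t'$ and arbitrary at $t$. Since $S$ is perfect, these generate the factor of $S^T$ at $t$. Hence $S^T\subset P$ for every $n$.
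\end{proof}

This applies to $A_\infty$, $\SL(k)$ and $\UU$. Consequently $P_2(\GL(k))$ is as stated in Theorem \ref{C}, and $P_2(\Sigma_\infty)$ has the same description with the sign in place of the determinant.

\section{Product preserving functors}\label{s:functors}

Fix a product preserving functor $\Psi$. We will show that its null elements die in larger finite groups.

Let $\FF=\FF_2$, $I=\{1,2,\dots\}$ and $I^+=I\cup\{0\}$. For $J\subset I^+$ let $\FF^J$ be the vector space with basis $v_j$, $j\in J$, and put $V=\FF^I$. Let $\GL_J$ be the group of invertible matrices over $\FF$ which differ from the identity in finitely many entries, all lying in $J\times J$. We write $\epsilon_{ij}$ for the matrix units and $e_{ij}=1+\epsilon_{ij}$ for $i\ne j$. Put
$$
\Gamma=\Psi(\GL_{I^+})\rtimes\GL_{I^+},
$$
and let $\Gamma_J$ be the image of $\Psi(\GL_J)\rtimes\GL_J$ in $\Gamma$. By Lemma \ref{commute}, $\Gamma_J$ and $\Gamma_{J'}$ commute when $J$ and $J'$ are disjoint.

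For a finite set $J\subset I$, let $U_J\subset\Gamma_{J\cup\{0\}}$ be the subgroup generated by the elements ${}^xe_{j0}$ with $x\in\Gamma_J$ and $j\in J$. The union $U$ of these groups is normalized by $\Gamma_I$. A \emph{copy} of $J$ is a set $J'\subset I$, disjoint from $J$, with a bijection $j\mapsto j'$. Given a copy, we write $x'$ for the conjugate of $x\in\Gamma$ by the permutation which exchanges each $j$ with $j'$, and we put $\tau=\prod_{j\in J}e_{jj'}$.

\begin{lem}\label{abelian}
Let $J\subset I$ be finite.
\begin{enumerate}
\item For every copy $J'$, each generator $u={}^xe_{j0}$ of $U_J$ satisfies $u=[\tau,u']$.
\item If $i\in I$ and $l\in I^+\setminus J$ are distinct, then $e_{il}$ centralizes $U_J$.
\item The group $U$ is abelian.
\end{enumerate}
\end{lem}
\begin{proof}
The matrix $\tau$ centralizes the image of $\delta:\GL_J\to\GL_I$, $g\mapsto gg'$. By Lemma \ref{commute}, $xx'$ is the image of $x$ under the map induced by $\delta$, and it commutes with $\tau$. Conjugate the relation $e_{j0}=[\tau,e_{j'0}]$ by $xx'$. Since $x'$ commutes with $e_{j0}$, and $x$ commutes with $x'$ and $e_{j'0}$, we obtain (1).

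For (2), choose a copy $J'$ which avoids $i$ and $l$. Then $e_{il}$ commutes with $\tau$, $x'$ and $e_{j'0}$, hence with $u$ by (1). Taking $l=0$ shows that each $e_{i0}$ centralizes $U$. So do its conjugates under $\Gamma_I$, and these generate $U$.
\end{proof}

We now regard $U$ as a $\Gamma_I$--module and write it additively. Part (1) of the lemma becomes $u=(\tau-1)u'$ for all $u\in U_J$.

\begin{lem}\label{linear}
There are an $\FF$--vector space $R$ and an isomorphism of $\GL_I$--modules $U\cong V\otimes R$. For finite $J\subset I$, the group $\Gamma_J$ preserves $\FF^J\otimes R$ and acts trivially on $v_l\otimes R$ for $l\notin J$.
\end{lem}
\begin{proof}
Let $u\in U_J$ with $J\neq\emptyset$. Take any finite $S\supset J$ in $I$ with $|S|\geq2|J|$, and a copy $J'$ disjoint from $S$. For $a\in\Hom(\FF^{J'},\FF^S)$ let $e(a)=1+a\in\GL_I$, and define
$$
\varphi(a)=(e(a)-1)u'\in U .
$$
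We have $\varphi(a_0)=u$, where $a_0(v_{j'})=v_j$. The group $\GL_S$ fixes $u'$, so $\varphi(ga)=g\varphi(a)$ for $g\in\GL_S$. In particular $\varphi(a)\in U_S$ whenever $a$ is injective. By Lemma \ref{abelian}(2) every $e(b)$ fixes $U_S$. Hence for injective $a$ and arbitrary $b$,
$$
\varphi(a+b)=e(b)\varphi(a)+\varphi(b)=\varphi(a)+\varphi(b).
$$
Every $a$ is a sum of two injective maps, because $|S|\geq 2|J|$. Therefore $\varphi$ is a map of $\GL_S$--modules, from a direct sum of copies of $\FF^S$, whose image contains $u$.

As $S$ can be taken arbitrarily large, an element of the group ring $\ZZ[\GL_I]$ which annihilates $V$ also annihilates $U$. So $U$ is a module over the image of $\ZZ[\GL_I]$ in $\End(V)$. This image contains all the matrix units. Moreover $\sum_{j\in J}\epsilon_{jj}$ fixes $a_0$, and hence fixes $u$. It follows that with $R=\epsilon_{11}U$ the map $v_i\otimes y\mapsto\epsilon_{i1}y$ is an isomorphism $V\otimes R\to U$, with inverse $u\mapsto\sum v_i\otimes\epsilon_{1i}u$.

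The subspace $\FF^J\otimes R$ is the common kernel of the operators $e_{il}-1$ with $i,l\notin J$. These commute with $\Gamma_J$, so the subspace is preserved. Finally let $l\notin J$. An element $v_l\otimes y$ lies in some $U_S$, and it is fixed by the permutations which fix $l$. Applying such a permutation we may assume that $S$ is disjoint from $J$. Then $\Gamma_J$ fixes $U_S$.
\end{proof}

\begin{lem}\label{tannaka}
Let $z\in\Psi(G)$ be null, and let $\rho:G\to\GL_J$ be a homomorphism with $J\subset I$ finite. Then $\rho(z)$ acts trivially on $U$.
\end{lem}
\begin{proof}
For the moment let $G$ be any finite group and $z$ any element of $\Psi(G)$. Let $W$ be a finite dimensional $\FF G$--module. An identification $W\cong\FF^J$ gives a homomorphism $\rho:G\to\GL_J$, and by Lemma \ref{linear} the element $\rho(z)$ gives an automorphism $z_W$ of $W\otimes R$. Two identifications differ by an element of $\GL_I$, which conjugates one $\rho(z)$ to the other. So $z_W$ is well defined and natural for isomorphisms of modules. Lemmas \ref{commute} and \ref{linear} give $z_{W\oplus W'}=z_W\oplus z_{W'}$.

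If $f:W\to W'$ is any module map, then $(w,w')\mapsto(w,w'+fw)$ is an automorphism of $W\oplus W'$. Since it commutes with $z_W\oplus z_{W'}$, the operators $z_W$ are natural for all module maps. They are therefore determined by the regular module. That is, there is a unique element
$$
c(z)=\sum_{g\in G}c_g(z)\,g\ \in\ \End(R)[G]
$$
such that $z_W(w\otimes y)=\sum_g gw\otimes c_g(z)y$ for all $W$. By uniqueness, $c$ is a homomorphism from $\Psi(G)$ to the units of $\End(R)[G]$, and it is natural in $G$.

We use this naturality three times. In $\Psi(G\times G')$ the elements $(z,1)$ and $(1,z')$ commute, so $c_g(z)$ commutes with $c_{g'}(z')$ for all choices of the data. The diagonal $G\to G\times G$ sends $z$ to $(z,1)(1,z)$, so the $c_g(z)$, $g\in G$, are orthogonal idempotents. The map $G\to1$ shows that their sum is $1$.

Let $\Lambda\subset\End(R)$ be the subring generated by all the $c_g(z)$, for all $G$, $g$ and $z$. It is a commutative $\FF_2$--algebra generated by idempotents, hence a Boolean ring. So the ring homomorphisms $\chi:\Lambda\to\FF_2$ separate its elements. For each such $\chi$, applying $\chi$ to the coefficients of $c(z)$ gives a single element $\theta^\chi(z)\in G\subset\FF_2[G]$, and $\theta^\chi$ is a natural homomorphism $\Psi(G)\to G$. If $z$ is null then $\theta^\chi(z)=1$ for all $\chi$, so $c(z)=1$. Thus $\rho(z)$ acts trivially on $\FF^J\otimes R$, and by Lemma \ref{linear} on all of $U$.
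\end{proof}

\begin{thm}\label{rigid}
Let $\Psi$ be product preserving and $G$ finite. An element $z\in\Psi(G)$ becomes trivial in $\Psi(H)$ for some finite group $H\supset G$ if and only if it is null.
\end{thm}
\begin{proof}
The condition is necessary by naturality. Suppose that $z$ is null, and let $\rho:G\to\GL_J$ be faithful. By Lemma \ref{tannaka}, $\rho(z)\in\Psi(\GL_{I^+})$ is fixed by $e_{i0}$ for all $i\in I$. Apply the same lemma to $\iota\rho$, where $\iota$ is the inverse transpose automorphism, and then apply $\Psi(\iota)$. This shows that $\rho(z)$ is fixed by all $e_{0i}$ as well. These transvections generate $\GL_{I^+}$, so $\rho(z)$ is fixed by the whole group.

Let $\rho_1,\rho_2,\rho_3$ be copies of $\rho$ on three disjoint index sets. We have shown that $\rho_1(z)=\rho_2(z)$. This equality already holds in $\Psi(M)$ for some finite subgroup $M\subset\GL_{I^+}$ containing the three copies of $G$. Embed $M$ by left translations in the symmetric group $H$ on the set $M$. The homomorphisms
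$$
(g,h)\mapsto\rho_1(g)\rho_2(h),\qquad (g,h)\mapsto\rho_1(g)\rho_2(h)\rho_3(h)
$$
define free actions of $G\times G$ on this set, so they are conjugate in $H$. By Lemma \ref{commute} the conjugation turns the equality $\rho_1(z)=\rho_2(z)$ into $\rho_1(z)=\rho_2(z)\rho_3(z)$. Hence $\rho_3(z)=1$ in $\Psi(H)$, and $\rho_3$ is the required embedding.
\end{proof}

\begin{cor}\label{uniform}
Every finite group $G$ is contained in a finite group $H$ such that $\Psi(G)\to\Psi(H)$ is zero for every product preserving functor $\Psi$ with values in abelian groups.
\end{cor}
\begin{proof}
Let $\Phi(M)$ be the abelian group with generators $[\alpha]$, $\alpha\in\Hom(G,M)$, and relations $[\alpha\beta]=[\alpha]+[\beta]$ whenever $\alpha$ and $\beta$ have commuting images. The functor $\Phi$ is product preserving. By Proposition \ref{null} and Theorem \ref{rigid}, the class $[\id_G]$ dies in some finite $H\supset G$. For any $\Psi$ as in the statement and any $z\in\Psi(G)$, the rule $[\alpha]\mapsto\alpha(z)$ is a natural map $\Phi\to\Psi$ by Lemma \ref{commute}. It sends $[\id_G]$ to $z$, so $z$ dies in $H$.
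\end{proof}

\section{Stable colimits}\label{s:stable}

Hall's group $\UU$ is the countable locally finite group with the following property: for finite groups $G\subset H$, every embedding $G\to\UU$ extends to an embedding of $H$. It is simple, and every isomorphism between finite subgroups of $\UU$ is induced by an inner automorphism \cite{Ha}.

\begin{proof}[Proof of Theorem \ref{A}]
Corollary \ref{uniform} gives a group $H$ satisfying (1), and (1) persists when $H$ is enlarged. The group $N_q(G)$ is finitely generated and $P_q(G)$ is finite, so $\ker\kappa$ is finitely generated. Its generators are null by Proposition \ref{null}, and by Theorem \ref{rigid} we can kill them one at a time by enlarging $H$. Only finitely many $q$ have to be considered, because $N_q(G)$ and $\kappa$ are independent of $q$ for large $q$. No element outside $\ker\kappa$ can die, since $\kappa$ is natural. This proves (2).

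The extension property of $\UU$ now shows that $\pi_jB(q,\UU)=0$ for $j\geq2$ and that $\kappa$ is injective on $N_q(\UU)$. It is surjective by Proposition \ref{image}.
\end{proof}

To treat other groups we show that a null element can be moved freely inside a wreath product. For $z\in\Psi(G)$ let $z_i\in\Psi(G\wr\Sigma_N)$ be its image under the inclusion of the $i$--th copy of $G$.

\begin{lem}\label{wreath}
If $z\in\Psi(G)$ is null, then there is an $N\geq1$ such that $z_1=z_2$ and $z_1^N=1$ in $\Psi(G\wr\Sigma_{N+1})$.
\end{lem}
\begin{proof}
Let $z$ die in $H\supset G$, put $N=|H|$, and write $G\wr\Sigma_N=G^H\rtimes\Sigma_H$. Let $\lambda:G\to\Sigma_H$ be the action by left translations, and $\delta:G\to G^H$ the diagonal. Their images commute. Since $\lambda$ extends to $H$ we have $\lambda(z)=1$.

Choose $f\in G^H$ with $f(gh)=gf(h)$ for $g\in G$ and $h\in H$. Then $f\lambda(g)f^{-1}=\delta(g)\lambda(g)$. By Lemma \ref{commute} we get $\delta(z)\lambda(z)=1$, that is, $z_1z_2\cdots z_N=1$. In $\Psi(G\wr\Sigma_{N+1})$ the elements $z_1,\dots,z_{N+1}$ therefore commute, and any $N$ of them have product $1$. So they are all equal, and $z_1^N=1$.
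\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $z$ lie in $\ker\kappa$ or in $\pi_jB(q,L)$ with $j\geq2$. Let $w\in N_q(L)$ and $g\in L$. All three come from a finite subgroup $G\subset L$, over which $z$ is null by Proposition \ref{null}. Extend the inclusion of $G$ to $G\wr\Sigma_{N+1}$, with $N$ as in Lemma \ref{wreath}. Then $z^N=1$, and $z$ also comes from the second factor of $B(q,G)\times B(q,G)$. Since $w$ and $g$ come from the first factor, they act trivially on $z$. Finally, $P_q(L)$ is locally finite, and so is any extension of it by a torsion abelian group.
\end{proof}

\section{Examples and applications}\label{s:app}

\subsection*{Homotopy type of $B(2,L)$}

Let $G_n$ denote either $\Sigma_n$ or $\GL_n(k)$ with $k\subset\overline\FF_p$, and let $L=\bigcup G_n$.

For a symmetric monoidal groupoid $\cC$, let $K(\cC)$ be the connective spectrum which group completes $B\cC$ \cite{Se}. For a simplicial object $\cC_\bullet$, let $K(\cC_\bullet)$ be the realization of the spectra $K(\cC_m)$. It is the group completion of $|B\cC_\bullet|$. By the group completion theorem \cite{MS}, the homology of $\Omega^\infty K(\cC_\bullet)$ is obtained from that of $|B\cC_\bullet|$ by inverting $\pi_0$.

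Let $\cC_m$ be the groupoid of finite sets, respectively finite dimensional $k$--vector spaces, with $m$ commuting automorphisms. We use the skeleton whose objects are commuting tuples in the groups $G_n$. These groupoids are symmetric monoidal under sum and form a simplicial object, with
$$
|B\cC_\bullet|\simeq\coprod_nB(2,G_n)_{hG_n}.
$$
Here the homotopy orbits are taken for the conjugation action. Let $\cP$ be the symmetric monoidal groupoid $\coprod_nC(\Zh,G_n)$, and put
$$
\bK=K(\cC_0),\qquad\bE=K(\cC_\bullet),\qquad\bP=K(\cP).
$$
Thus $\bK$ is the sphere spectrum, respectively the algebraic $K$--theory spectrum of $k$. The group $C(\Zh,L)$ is a directed union of finite powers of $L$, and $\Omega^\infty_0\bP=BC(\Zh,L)^+$. Hence $\pi_n\bP=C(\Zh,\pi_n\bK)$ for $n\geq1$.

Send a commuting tuple $(g_1,\dots,g_m)$ to the string of $m$ arrows $t\mapsto g_i^t$ in $\cP$, and send an isomorphism of tuples to the corresponding constant map. This is a simplicial symmetric monoidal functor $\cC_m\to\mathrm{Fun}([m],\cP)$. The target is levelwise equivalent to $\cP$, so we obtain a map $\psi:\bE\to\bP$. Let $\bF$ be its homotopy fibre, and let $\psi_t:\bE\to\bK$ be its evaluation at $t$.

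\begin{pro}\label{fibre}
We have $\ker\kappa\cong\pi_1\bF$, and $\pi_jB(2,L)\cong\pi_j\bF$ for $j\geq2$.
\end{pro}
\begin{proof}
Let $Y=B(2,L)_{hL}$, so that $\pi_1Y=N_2(L)\rtimes L$. The functor above gives a map $Y\to BC(\Zh,L)$. On $\pi_1$ it is $\kappa$ on the first factor and the inclusion of the constants on the second. Its image $P$ contains the commutator subgroup $C(\Zh,[L,L])$, by Proposition \ref{image}.

The homotopy fibre $F$ of $Y\to BP$ is connected, with $\pi_1F=\ker\kappa$ and $\pi_jF=\pi_jB(2,L)$ for $j\geq2$. By Theorem \ref{B}, $\pi_1Y$ acts trivially on all these groups. Thus $Y\to BP$ is a nilpotent fibration, and $F$ is a nilpotent space. By the nilpotent fibration lemma \cite[II.4.8]{BK}, $F\simeq\ZZ_\infty F$ is the fibre of $\ZZ_\infty Y\to\ZZ_\infty BP$.

The functor $\ZZ_\infty$ inverts homology equivalences and fixes simple spaces \cite[I.5.5, V.3]{BK}. By the group completion theorem, $\ZZ_\infty Y\simeq\Omega^\infty_0\bE$, and $\ZZ_\infty BP$ is the covering space of $\Omega^\infty_0\bP$ which corresponds to $P$. The map between them lifts $\Omega^\infty_0\psi$, so its fibre is $\Omega_0^\infty\bF$.
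\end{proof}

\subsection*{General linear groups}

Now let $G_n=\GL_n(k)$. Let $\cC^s_m$ and $\cC^u_m$ be the subgroupoids of $\cC_m$ in which the automorphisms have order prime to $p$, respectively order a power of $p$. These are the semisimple and the unipotent representations of $\ZZ^m$. Write $\bE^s$ and $\bE^u$ for the resulting spectra.

The first step in the next proof is Quillen's argument for affine groups \cite{Q76}. The second is a form of Waldhausen's relative construction \cite[\S1.5]{Wa}.

\begin{lem}\label{unipotent}
The map $\bK\to\bE^u$ given by the trivial representations is an equivalence.
\end{lem}
\begin{proof}
For $d\geq0$ let $\cA^d_m$ be the groupoid of unipotent representations $W$ of $\ZZ^m$ with an equivariant surjection onto the trivial representation $k^d$. It is symmetric monoidal under fibre product over $k^d$. The functor $\ker:\cA^d_\bullet\to\cC^u_\bullet$ has the monoidal section $i(W_0)=W_0\oplus k^d$. Writing $\bar w$ for the image of $w$ in $k^d$, we have a natural monoidal isomorphism
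$$
W\times_{k^d}W\cong W\times_{k^d}i(\ker W),\qquad(w,w')\mapsto(w,(w'-w,\bar w)).
$$
Hence $\id+\id\simeq\id+i\circ\ker$ on $K(\cA^d_\bullet)$, and $\ker$ induces an equivalence of spectra. The components of $|B\cA^d_\bullet|$ are indexed by the dimension of the kernel. So by the group completion theorem,
\begin{equation}\label{affine}
|B\cA^d_\bullet|\to|B\cC^u_\bullet|\ \text{ is a homology equivalence after stabilizing by trivial lines.}
\end{equation}

For $a\geq0$ let $\cF^a_m$ be the groupoid of chains $W_0\subset\dots\subset W_a$ of unipotent representations of $\ZZ^m$ such that the action on $W_a/W_0$ is trivial. Let $\cS^a$ be the groupoid of chains of finite dimensional vector spaces $0=V_0\subset\dots\subset V_a$. Both are symmetric monoidal under direct sum. Consider
$$
\cF^a_\bullet\to\cC^u_\bullet\times\cS^a,\qquad W_*\mapsto(W_0,W_*/W_0).
$$
Over a chain $V_*$ with $V_a=k^d$, this is the map in \eqref{affine} after taking homotopy orbits for $\Aut(V_*)$. It is therefore a homology equivalence after adding trivial lines to $W_0$, and it induces $K(\cF^a_\bullet)\simeq\bE^u\times K(\cS^a)$. The same argument for trivial representations gives $K(\cF^a_0)\simeq\bK\times K(\cS^a)$.

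Let $\mathbf C^a$ be the cofibre of $K(\cF^a_0)\to K(\cF^a_\bullet)$. Omitting and repeating terms of a chain makes $\mathbf C^\bullet$ a simplicial spectrum. We have just shown that every degeneracy $\mathbf C^0\to\mathbf C^a$ is an equivalence. Hence $|\mathbf C^\bullet|\simeq\mathbf C^0$, and $\mathbf C^0$ is the cofibre of $\bK\to\bE^u$.

It now suffices to prove that for each $m$ the realization of $[a]\mapsto B\cF^a_m$ is contractible. Filter it by $\dim W_a$. The bottom stage is a point. At each later stage we attach, for each isomorphism class $W\neq0$ of the given dimension, the homotopy $\Aut(W)$--orbits of a cone along the homotopy orbits of its base. The base is the nerve of the poset of proper subrepresentations $W'\subset W$ with trivial action on $W/W'$. Since $W$ is unipotent, $\sum_i(g_i-1)W$ is a least element of this poset. So the base is contractible, and the attachment does not change the homotopy type.
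\end{proof}

\begin{lem}\label{semisimple}
The map $\bE^s\to\bE$ is an equivalence.
\end{lem}
\begin{proof}
Let $G$ be finite and $\sigma$ a set of primes. The space $B(2,G)$ is the union of the spaces $BA$ over the abelian subgroups $A$, a family closed under intersection. Let $A_\sigma$ be the $\sigma$--part of $A$. By Mayer--Vietoris, the inclusion $\bigcup BA_\sigma\subset B(2,G)$ is a homology equivalence at the primes in $\sigma$, and $\bigcup BA_\sigma$ is acyclic at the other primes (compare \cite{O14}).

Pass to direct limits, homotopy orbits and group completions. We find that $\bE^s\to\bE$ is an equivalence away from $p$, and that $\bK\to\bE^s$ and $\bE^u\to\bE$ are equivalences at $p$. By Lemma \ref{unipotent}, $\bE^s\to\bE$ is then an equivalence at $p$ as well.
\end{proof}

Put $\mu=\overline\FF_p^\times$. We recall Quillen's calculation \cite{Q72}. For $i\geq1$ we have $K_{2i}(\overline\FF_p)=0$ and $K_{2i-1}(\overline\FF_p)\cong\mu$. The automorphism $x\mapsto x^r$ of the field acts on the latter group as the $r^i$--th power map, and $K_*(\FF_r)$ maps isomorphically onto the invariants. For a prime $\ell\neq p$ the $\ell$--completed $K$--theory of $\overline\FF_p$ has homotopy ring $\ZZ_\ell[u]$. The Bott element $u$ is the image of a generator of $\pi_2(B\mu^\wedge_\ell)$ under the map which classifies the tautological line bundle \cite[VI.1.4]{We}.

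\begin{lem}\label{closed}
Let $k=\overline\FF_p$ and $i\geq1$. Then $\pi_{2i}\bE=0$, and $\psi$ maps $\pi_{2i-1}\bE$ isomorphically onto $\Pol_i(K_{2i-1}(k))$.
\end{lem}
\begin{proof}
A semisimple representation of $\ZZ^m$ is a vector space graded by $\mu^m$. By Lemma \ref{semisimple} this gives an equivalence of $\bK$--modules $\bE\simeq\bK\wedge B\mu_+$. The map $\psi_t$ is a module map, because the functor defining it commutes with tensoring by vector spaces. For $t\in\ZZ$ its restriction to $B\mu$ is $\xi^t$, where $\xi\in\bK^0(B\mu)$ is the tautological line bundle. So $\psi_t$ acts on homotopy groups by the Kronecker pairing with $\xi^t$.

The reduced homology of $B\mu$ is $\mu$ in odd degrees and zero in even degrees. The Atiyah--Hirzebruch spectral sequence then shows that $\pi_{2i}\bE=0$, and that $\pi_{2i-1}\bE$ is a divisible torsion group without $p$--torsion. For $\ell\ne p$ its $\ell$--part is therefore $\pi_{2i}(\bE^\wedge_\ell)\otimes\mathbb Q/\ZZ$, and likewise for $\bK$.

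After $\ell$--completion, $B\mu$ agrees with $\mathbb CP^\infty$, and $\xi=1+ux$ for a complex orientation $x$. Thus $\pi_{2i}(\bE^\wedge_\ell)$ is free on the classes $u^{i-b}\beta_b$, $0\leq b\leq i$, where $\beta_b$ is dual to $x^b$. Finally
$$
\psi_t(u^{i-b}\beta_b)=\big\langle(1+ux)^t,\ u^{i-b}\beta_b\big\rangle=\binom tb u^i .
$$
A sequence $\sum\binom tba_b$ determines its coefficients, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The group $P_2(\GL(k))$ was found in Section \ref{s:pre}. Part (1) follows from Proposition \ref{fibre}, Lemma \ref{closed} and the long exact sequence of $\bF\to\bE\to\bP$.

Let $k$ have order $r$, and let $k_d$ be its extension of degree $d$. A bar will denote the corresponding object over $\bar k$. The Frobenius $\phi$ acts on the barred objects, entrywise on matrices. We write $(-)^\phi$ for the homotopy fixed points of this $\ZZ$--action, that is, the fibre of $\phi-1$.

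We have $\pi_nK(\bar\cC^s_m)=\ZZ[\mu^m]\otimes K_n(\bar k)$ with the diagonal action. An orbit of length $d$ in $\mu^m$ corresponds to an irreducible representation over $k$ with endomorphism field $k_d$. By Quillen's calculation, base change identifies $\pi_nK(\cC^s_m)$ with the invariants of $\phi$ for all $n\geq0$, and $\phi-1$ is surjective for $n\geq1$. Hence
$$
K(\cC^s_m)\to K(\bar\cC^s_m)^\phi
$$
is an isomorphism on $\pi_n$ for $n\geq0$. The only other homotopy group of the target is $\pi_{-1}=\ZZ[\mu^m/\phi]$, and these groups form the chain complex of $Q$. Realizing, and using Lemma \ref{semisimple}, we obtain a fibre sequence
$$
\Sigma^{-2}H\ZZ\wedge Q_+\to\bE\to\bar\bE^\phi .
$$

The map $\bP\to\bar\bP^\phi$ is an isomorphism on $\pi_n$ for $n\geq1$. So in positive degrees we may replace $\bF$ by the fibre $\bF'$ of $\bE\to\bar\bE^\phi\to\bar\bP^\phi$. It lies in a fibre sequence
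\begin{equation}\label{descent}
\Sigma^{-2}H\ZZ\wedge Q_+\to\bF'\to\bar\bF^\phi .
\end{equation}
The injection of Lemma \ref{closed} commutes with $\phi$. Therefore, for $i\geq1$, the group $\pi_{2i}\bar\bE^\phi$ vanishes and $\pi_{2i-1}\bar\bE^\phi$ maps isomorphically onto $\Pol_i(K_{2i-1}(k))\subset\pi_{2i-1}\bar\bP^\phi$. It follows that
$$
\pi_{2i-1}\bar\bF^\phi=0,\qquad\pi_{2i}\bar\bF^\phi\cong\Delta_{i+1}\big(\ZZ/(r^{i+1}-1)\big),
$$
and that $\pi_j\bar\bF^\phi\to\pi_j\bar\bE^\phi$ is zero for $j\geq1$. The boundary maps of \eqref{descent} factor through these zero maps. With Proposition \ref{fibre} this gives the stated description of $\pi_jX$ for $j\geq2$.

It remains to find $\ker\kappa$. Since $\pi_2\bP=0$, it is the kernel of $\pi_1\bE\to\pi_1\bP$. The skeletal filtration of $\bE^s$ gives $\pi_1\bE=k^\times\oplus M$, where $M$ is the first homology of the simplicial abelian group $\pi_0K(\cC^s_\bullet)$. The map to $\pi_1\bP=C(\Zh,k^\times)$ sends $(c,[g])$ to $t\mapsto c\det(g)^t$. So $\ker\kappa$ is the kernel of $\det:M\to k^\times$.

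For $\alpha\in k_n^\times$ let $[k_n,\alpha]\in M$ be the class of multiplication by $\alpha$. This is a Galois invariant homomorphism in $\alpha$. It is therefore the norm followed by a homomorphism $x_n:k^\times\to M$, and $\det\circ x_n=\id$. Every irreducible representation of $\ZZ$ or $\ZZ^2$ is given by multiplications in some $k_n$. Hence $M$ is the quotient of $\bigoplus_nk^\times$ by the relations $[k_n,\alpha]=(n/d)[k_d,\alpha]$ for $d\mid n$ and $\alpha\in k_d^\times$, that is, by
$$
(n/d)(x_n-x_d)=0\qquad(d\mid n).
$$
At a prime $\ell$ these relations say that $x_n=x_{\ell^a}$, where $\ell^a$ is the $\ell$--part of $n$, and that $\ell(x_{\ell^{a+1}}-x_{\ell^a})=0$. The $\ell$--part of the kernel of $\det$ is thus $\bigoplus_{a\geq0}k^\times/(k^\times)^\ell$, as claimed.
\end{proof}

\subsection*{Symmetric groups}

For $L=\Sigma_\infty$ the groups $\pi_n\bK=\pi_n^s$ are the stable homotopy groups of spheres.

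\begin{cor}
For $j\geq2$ the group $\pi_jB(2,\Sigma_\infty)$ contains a countably infinite direct sum of copies of $\pi^s_{j+1}$.
\end{cor}
\begin{proof}
By Proposition \ref{fibre} this group contains the cokernel of $\psi:\pi_n\bE\to C(\Zh,\pi^s_n)$, where $n=j+1$. We show that the image of $\psi$ lies in $\Pol_n(\pi^s_n)$. The sequences vanishing at $0,\dots,n$ then inject into the cokernel.

Put $a=n+1$, and let $\bE'$ be the realization of the multisimplicial spectrum $K(\cC_{m_0+\dots+m_a})$, in which the automorphisms are divided into $a+1$ blocks. For $1\leq i\leq a$ let $p_i$ be the idempotent which replaces the $i$--th block by identities. The map $\prod_i(1-p_i)$ factors through a multisimplicial summand which is levelwise connective and vanishes whenever one of $m_1,\dots,m_a$ is zero. The realization of this summand has no homotopy below degree $a$. So $\prod_i(1-p_i)=0$ on $\pi_n\bE'$.

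Compute $\bE'$ on the diagonal. For $t\in\ZZ$, precompose this relation with the map $\bE\to\bE'$ given by $g\mapsto(g^t,g,\dots,g)$. Follow it by the map $\bE'\to\bE$ which multiplies the blocks, and then by $\psi_1$. We obtain $\sum_b(-1)^b\binom ab\psi_{t+a-b}=0$ on $\pi_n\bE$. Thus every sequence in the image of $\psi$ has vanishing $(n+1)$--st difference.
\end{proof}

\subsection*{Finite groups}

We end with three consequences for finite groups.

\begin{enumerate}
\item Homotopy groups commute with directed unions. By Theorem \ref{C}, for every finite field $k$ and every $i\geq1$ the group $\pi_{2i}B(2,\GL_n(k))$ is nonzero for all large $n$.

\item There is a finite group $H$ such that $B(q,G)$ is not a $K(\pi,1)$ space for any finite $G\supset H$ and any $q\geq2$. This extends the conclusion of \cite{O15} on large symmetric and general linear groups to all $q$ at once. To see it, let $H\supset\Sigma_3$ be as in Theorem \ref{A}. Let $z=(a)(b)(ab)^{-1}\in N_2(\Sigma_3)$, where $a$ is a transposition and $b$ a $3$--cycle. The image of $z$ in $N_2(H)$, and hence in $N_q(G)$, has finite order, and it lies in the kernel of $N_q(G)\to G$. It is nontrivial, since $\kappa(z)$ takes the value $b$ at the idempotent which extracts $3$--parts. But this kernel is torsion free whenever $G$ is finite and $B(q,G)$ is a $K(\pi,1)$ space \cite[Proposition 4.2]{O15}.

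\item Power maps are complete stable invariants of bundles with commuting transition functions. Let $Y$ be a finite connected complex and $G$ a finite group. A map $f:Y\to B(2,G)$ gives homomorphisms $f_t:\pi_1Y\to G$, $t\in\ZZ$, by evaluating $\kappa f_*$ at $t$. Two maps $f,f'$ become homotopic in $B(2,H)$ for some finite $H\supset G$ if and only if $\ker f_t=\ker f'_t$ for all $t$. Necessity is clear. Conversely, embed $G$ in $\UU$. If the kernels agree, then $f_t$ and $f'_t$ are conjugate in $\UU$, by elements which can be chosen periodic in $t$ and trivial at $t=0$. So $f$ and $f'$ are homotopic in $B(2,\UU)$ by Theorem \ref{A}, and the homotopy involves only a finite subgroup.
\end{enumerate}

\end{document}
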